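\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=28mm]{geometry}

\newcommand{\R}{\mathbb{R}}
\newcommand{\pa}{\partial}
\newcommand{\I}{\mathcal{I}}
\newcommand{\NN}{\mathcal{N}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\sgn}{sgn}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\numberwithin{equation}{section}

\title{A short proof of well-posedness for the fourth-order Schr\"odinger equation with derivative nonlinearities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider the Cauchy problem for $i\pa_tu+\pa_x^4u=G$ on the line, where $G$ is an at least cubic polynomial in $u$, $\bar u$ and their derivatives of order at most $\gamma\in\{1,2,3\}$. We give a short proof of the theorem of Hirayama, Ikeda and Tanaka on local well-posedness in $H^s(\R)$ for $s\ge\frac{3\gamma-1}{2}$. The main step is a pointwise bound for the Duhamel term by a superposition of absolute values of free solutions. It transfers all the necessary linear and bilinear estimates at once. For $\gamma=1$ and degree at least $8$, our statement contains a scaling restriction that is missing from the original one. A counterexample shows that this restriction cannot be omitted.
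\end{abstract}

\noindent{\footnotesize\emph{Mathematics Subject Classification}: 35Q55, 35A01, 35B45.\\
\emph{Key words and phrases}: fourth-order dispersion, derivative nonlinearity, well-posedness, transference.}

\section{Introduction}

\subsection{Setting of the problem}
This paper concerns the Cauchy problem
\begin{equation}\label{eq}
\begin{cases}
i\pa_tu+\pa_x^4u=G\left(\{\pa_x^ku\}_{k\le\gamma},\{\pa_x^k\bar u\}_{k\le\gamma}\right),& x\in\R,\\
u|_{t=0}=u_0\in H^s(\R),
\end{cases}
\end{equation}
where $\gamma\in\{1,2,3\}$ and $G$ is a polynomial with complex coefficients,
\begin{equation}\label{G}
G(z)=\sum_{m\le|\alpha|\le l}C_\alpha z^\alpha,\qquad 3\le m\le l .
\end{equation}
We abbreviate the nonlinearity to $G(u)$. Our purpose is to simplify the proof of the well-posedness theorem for \eqref{eq}--\eqref{G} in \cite{HIT}.

\subsection{Background and known results}
For $\gamma=1$, Hirayama and Okamoto \cite{HO} studied nonlinearities in divergence form, including a quartic one at the scaling critical regularity. For $\gamma=2$, Segata \cite{S} treated a related vortex filament model. Hao, Hsiao and Wang \cite{HHW} treated general polynomials for $s\ge\frac92$. For $\gamma=3$, Huo and Jia \cite{HJ} proved small data well-posedness for $s>4$. Further references are given in \cite[Section 1.2]{HIT}.

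Hirayama, Ikeda and Tanaka \cite{HIT} reached $s\ge\frac{3\gamma-1}2$, and in particular the endpoint $H^4(\R)$ for $\gamma=3$. They work in a space adapted from Pornnopparath \cite{P}. Its norm has six components, and a bilinear estimate has to be proved for its elements. Both the linear and the bilinear theory rest on a decomposition of the Duhamel term due to Bejenaru, Ionescu, Kenig and Tataru \cite[Lemma 7.4]{BIKT}.

More recently, Adams \cite{A} treated the derivative NLS hierarchy by a gauge transformation, which uses the special form of the cubic terms. Bejenaru \cite{B} constructed spaces that inherit the bilinear estimate for the second-order Schr\"odinger equation in dimension at least two, by adding further structures to $V^2$. We do not know of another proof of the theorem of \cite{HIT} for general $G$.

\subsection{Scaling critical Sobolev index}
A nonlinearity of degree $n$ with $\gamma$ derivatives in total has the critical index
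\[
s_c(\gamma,n):=\frac12-\frac{4-\gamma}{n-1}.
\]
The same index governs $v=\pa_x^\gamma u$ when $G=(\pa_x^\gamma u)^n$. We set
\[
r_0(\gamma,n):=\max\left\{\frac{\gamma-1}2,\ s_c(\gamma,n)\right\}.
\]
This equals $\frac{\gamma-1}2$ unless $\gamma=1$ and $n\ge8$.

\subsection{Main results}

\begin{theorem}[Well-posedness for general nonlinearity]\label{main}
Let $\gamma\in\{1,2,3\}$, $3\le m\le l$ and $s\ge\frac{3\gamma-1}2$. If $\gamma=1$ and $l\ge8$, assume also that $s\ge\frac32-\frac3{l-1}$. Then \eqref{eq}--\eqref{G} is locally well-posed in $H^s(\R)$ for small data. If $\gamma\le2$, it is locally well-posed for arbitrary data.
\end{theorem}

The hypotheses on $s$ amount to $s-\gamma\ge r_0(\gamma,l)$. The precise statement is Theorem \ref{precise}.

\begin{remark}
This is \cite[Theorem 1.1]{HIT}, together with the extension to large data stated there. The only change is the extra condition for $\gamma=1$, $l\ge8$. Without it the statement is false: for $G=|\pa_xu|^{10}$ there are arbitrarily small data in $H^1(\R)$ with no solution. Moreover, for every $l\ge8$ the condition is exactly what is needed for a smooth flow map. Both facts are proved in Appendix \ref{app}. The multilinear estimate of \cite{HIT} itself requires $s-1>s_c(1,l)$ in this case.
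\end{remark}

The same proof gives the following result.

\begin{theorem}\label{second}
Suppose that each monomial of $G$ contains at most $\gamma$ derivatives in total. Then the conclusions of Theorem \ref{main} hold for $s\ge r_0(\gamma,l)$.
\end{theorem}

\begin{remark}
This is \cite[Theorem 1.3]{HIT}, with the corresponding correction for $\gamma=1$, $l\ge8$. We do not discuss the other results of \cite{HIT} on scaling invariant nonlinearities of degree at least four, namely the lower thresholds and the global theory.
\end{remark}

\subsection{Strategy and idea of the proof}
Every estimate needed for the contraction argument, including the bilinear one, involves only the absolute values of the functions. We therefore measure a function by the supremum of all weighted $L^1$ norms that are bounded on free solutions. This norm inherits those estimates by duality, and it is unaffected by complex conjugation.

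It remains to bound the Duhamel term in this norm. For a source at a single point in space, we replace the cutoff in time by a cutoff in space. This idea comes from \cite{BIKT}, and it is also used in \cite{P,HIT}. Here one non-stationary phase estimate suffices to carry it out. The additional observation is that \emph{the remainder is also dominated pointwise by free solutions} (Proposition \ref{dom}).

As a result, we need no separate Strichartz, maximal or bilinear estimates for Duhamel terms, no Fourier analysis of the remainder, and no auxiliary space for the nonlinearity. The multilinear estimate splits into three cases for all degrees. It uses neither the Kenig--Ruiz estimate nor the sharp maximal function estimate. The only dispersive estimate that we quote is the $L_t^4L_x^\infty$ Strichartz estimate.

Transference from free solutions to their superpositions is a familiar principle; see \cite[Proposition 2.19]{HHK} and the discussion in \cite{B}. The form of our norm is the usual associate norm construction for Banach function spaces.

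\subsection{Organization of the paper}
Section \ref{pre} contains the estimates for free solutions and the definition of the solution space. Section \ref{duh} treats the Duhamel term, and Section \ref{mul} the nonlinearity. The theorems are proved in Section \ref{wp}. Appendix \ref{app} is independent of these proofs.

\section{Preliminaries}\label{pre}

\subsection{Notation}
We write $\widehat\phi(\xi)=\int e^{-ix\xi}\phi(x)\,dx$, $\langle x\rangle=1+|x|$, and
\[
U(t)=e^{it\pa_x^4},\qquad \I[F](t)=\int_0^tU(t-t')F(t')\,dt' .
\]
A solution of \eqref{eq} is a function $u\in C([0,T];H^s)$ with $u=Uu_0-i\I[G(u)]$. Negative times reduce to positive ones by $u\mapsto\bar u(-t)$.

Throughout, $0<T\le1$, and space-time Lebesgue norms are taken over $S_T=[0,T]\times\R$. Functions on $S_T$ are extended by zero. Implicit constants do not depend on $T$ or on the dyadic numbers $N,M\in\{1,2,4,\dots\}$.

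Fix a real even $\varphi\in C_0^\infty((-2,2))$ with $\varphi=1$ on $[-1,1]$, and put $\psi=\varphi-\varphi(2\,\cdot)$. The multipliers $P_1$, $P_N$ ($N\ge2$) and $P_{\le M}$ have symbols $\varphi(\xi)$, $\psi(\xi/N)$ and $\varphi(\xi/M)$. Let $A_1=[-2,2]$, and $A_N=\{N/2\le|\xi|\le2N\}$ for $N\ge2$. A \emph{unit wave of frequency $N$} is a function $f(t,x)=U(t)\phi(x)$ on $\R^2$ with $\supp\widehat\phi\subset A_N$ and $\|\phi\|_{L^2}\le1$.

\subsection{Estimates for free solutions}
We quote the Strichartz estimate \cite[Theorem 2.1]{KPV}:
\begin{equation}\label{str}
\big\||\pa_x|^{1/2}U(t)\phi\big\|_{L_t^4(\R;L_x^\infty)}\lesssim\|\phi\|_{L^2}.
\end{equation}
Put $\mu_N=\min\{1,T^{1/4}N\}$. This factor is needed only for large data.

\begin{lemma}\label{free}
Let $f$ be a unit wave of frequency $N$. Then
\begin{gather}
\|f\|_{L_t^\infty L_x^2}\le1,\qquad \|f\|_{L^\infty_{t,x}}\lesssim N^{1/2},\qquad
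\|f\|_{L_t^4L_x^\infty}\lesssim\mu_NN^{-1/2},\label{lin}\\
\|f\|_{L_x^2L_t^\infty}\lesssim1+T^{1/2}N^2.\label{max}
\end{gather}
If $g$ is a unit wave of frequency $M\le N/8$, then
\begin{equation}\label{bil}
\|fg\|_{L^2_{t,x}}\lesssim\mu_NN^{-3/2}.
\end{equation}
\end{lemma}

\begin{proof}
The bounds \eqref{lin} follow from unitarity, Bernstein's inequality, H\"older's inequality in time and, for $N\ge2$, \eqref{str}. For \eqref{max}, integrate in $x$ the inequality
\[
\sup_{0\le t\le T}|f|^2\le|f(0,x)|^2+2\int_0^T|f||\pa_tf|\,dt
\]
and use $\|\pa_tf(t)\|_{L^2}\lesssim N^4$.

The proof of \eqref{bil} is the usual one. The map $(\xi_1,\xi_2)\mapsto(\xi_1+\xi_2,\xi_1^4+\xi_2^4)$ is at most two-to-one. On $A_N\times A_M$ its Jacobian is $4|\xi_1^3-\xi_2^3|\gtrsim N^3$. A change of variables and Plancherel's theorem give $\|fg\|_{L^2_{t,x}}\lesssim N^{-3/2}$. Also $\|fg\|_{L^2_{t,x}}\le T^{1/4}\|f\|_{L_t^4L_x^\infty}\|g\|_{L_t^\infty L_x^2}\lesssim T^{1/4}N^{-1/2}$.
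\end{proof}

\subsection{Function spaces and their properties}

\begin{definition}
Let $\mathcal W_N$ be the set of measurable $w\ge0$ on $\R^2$ such that $\iint w|f|\le1$ for every unit wave $f$ of frequency $N$. For measurable $u$ on $\R^2$, put
\[
\|u\|_{X_N}:=\sup_{w\in\mathcal W_N}\iint w|u|\,dt\,dx .
\]
\end{definition}

Unit waves of frequency $N$ have norm at most $1$. The norm is invariant under translations in $t$ and $x$. By Tonelli's theorem,
\begin{equation}\label{mink}
|u|\le\int|u_y|\,dy\quad\Longrightarrow\quad\|u\|_{X_N}\le\int\|u_y\|_{X_N}\,dy .
\end{equation}
In particular, convolution in $x$ with an $L^1$ function is bounded on $X_N$.

\begin{lemma}[Transference]\label{trans}
The estimates \eqref{lin}--\eqref{bil} hold for all $f,g$ with $\|f\|_{X_N}\le1$ and $\|g\|_{X_M}\le1$.
\end{lemma}

\begin{proof}
Let $Z$ be a mixed Lebesgue space on $S_T$, and let $Z'$ be the space with the conjugate exponents. The converse of H\"older's inequality \cite{BP} states that $\|F\|_Z$ is the supremum of $\iint h|F|$ over $h\ge0$ with $\|h\|_{Z'}\le1$.

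Suppose that $\|af\|_Z\le C$ for a fixed function $a$ and all unit waves $f$ of frequency $N$. Then $h|a|/C\in\mathcal W_N$ for each such $h$. Hence $\|au\|_Z\le C\|u\|_{X_N}$ for all $u$. Taking $a=1$ gives \eqref{lin} and \eqref{max}. For \eqref{bil}, apply this to each factor in turn.
\end{proof}

\begin{definition}[Solution space]
$X^s(T)$ is the space of $u\in C([0,T];H^s)$ such that
\[
\|u\|_{X^s(T)}:=\Big(\sum_NN^{2s}\|P_Nu\|_{X_N}^2\Big)^{1/2}<\infty .
\]
\end{definition}

By Lemma \ref{trans}, this norm controls $\|u\|_{L_t^\infty H^s}$. A Cauchy sequence therefore converges in $C([0,T];H^s)$, and by Fatou's lemma it converges in $X^s(T)$. So $X^s(T)$ is a Banach space. Clearly
\begin{equation}\label{basic}
\|U\phi\|_{X^s(T)}\lesssim\|\phi\|_{H^s},\qquad \|\bar u\|_{X^s(T)}=\|u\|_{X^s(T)}.
\end{equation}
By \eqref{mink}, we have $\|\pa_x^kP_Nu\|_{X_N}\lesssim N^k\|P_Nu\|_{X_N}$, and $P_{\le M}u\to u$ in $X^s(T)$ as $M\to\infty$.

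\section{Domination of the Duhamel term and its application}\label{duh}

The aim of this section is the following theorem.

\begin{theorem}[Estimates for the Duhamel term]\label{duhamel}
For functions $F$ on $S_T$,
\begin{align}
\|\I[F]\|_{X^s(T)}&\lesssim\|F\|_{L_t^1H^s},\label{D1}\\
\|P_N\I[F]\|_{X_N}&\lesssim N^{-3/2}\|F\|_{L_x^1L_t^2}\qquad(N\ge2).\label{D2}
\end{align}
\end{theorem}

We first consider a source at $x=0$ and positive frequencies of size one. Let
\[
K(t,x)=\frac1{2\pi}\int_0^\infty e^{i(x\xi+t\xi^4)}\psi(\xi)\,d\xi,\qquad
Z[g](t,x)=\int_{-\infty}^tK(t-t',x)g(t')\,dt' .
\]

\begin{proposition}[Pointwise domination]\label{dom}
Let $g\in L^1\cap L^2(\R)$. There are free solutions $f_j=U\phi_j$, $j=0,1$, with $\supp\widehat{\phi_j}\subset[\frac12,2]$ and $\|\phi_j\|_{L^2}\lesssim\|g\|_{L^2}$, such that on $\R^2$
\[
|Z[g](t,x)|\lesssim|f_0(t,x)|+\int_\R\langle y\rangle^{-2}|f_1(t,x+y)|\,dy .
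\]
\end{proposition}

\begin{proof}
Write $\one_{t>0}K=\one_{x<0}K+E$, so that $Z[g]=\one_{x<0}(K*_tg)+E*_tg$. We have $K*_tg=U\phi_0$ with $\widehat{\phi_0}(\xi)=\one_{\xi>0}\psi(\xi)\widehat g(\xi^4)$. The substitution $\tau=\xi^4$ gives $\|\phi_0\|_{L^2}\lesssim\|g\|_{L^2}$.

The remainder $E$ vanishes unless $tx\ge0$. In that region the phase of $K$ satisfies $|x+4t\xi^3|\ge|x|+\frac12|t|$ for $\xi\ge\frac12$. Four integrations by parts give
\[
|E(t,x)|\lesssim\langle t\rangle^{-2}\langle x\rangle^{-2}.
\]
The function
\[
\eta(t)=\frac{\sin^2t}{t^2}+\frac{\sin^2(t-\pi/2)}{(t-\pi/2)^2}
\]
is integrable, satisfies $\eta(t)\gtrsim\langle t\rangle^{-2}$, and has Fourier support in $[-2,2]$. Put $h(t)=e^{3it}(\eta*|g|)(t)$. Then
\[
|E*_tg|(t,x)\lesssim\langle x\rangle^{-2}|h(t)|,\qquad\|h\|_{L^2}\lesssim\|g\|_{L^2},\qquad\supp\widehat h\subset[1,5].
\]
Define $\widehat{\phi_1}(\xi)=\one_{\xi>0}\,4\xi^3\,\widehat h(\xi^4)$. This is supported in $[1,2]$. The substitution $\tau=\xi^4$ gives $\|\phi_1\|_{L^2}\lesssim\|h\|_{L^2}$ and $f_1(t,0)=h(t)$.

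Choose a Schwartz function $\chi$ with $\widehat\chi=1$ on $[1,2]$. For every $x$,
\[
h(t)=(\chi*_xf_1)(t,0)=\int\chi(-x-y)f_1(t,x+y)\,dy .
\]
Since $\langle x\rangle^{-2}|\chi(-x-y)|\lesssim\langle y\rangle^{-2}$, the proposition follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{duhamel}]
We have $|P_N\I[F](t)|\le\int_0^T|U(t)U(-t')P_NF(t')|\,dt'$. Thus \eqref{mink} gives $\|P_N\I[F]\|_{X_N}\le\|P_NF\|_{L_t^1L_x^2}$, and \eqref{D1} follows from Minkowski's inequality.

For $N\ge2$, the kernel of $P_NU(t)$ is $N\sum_\pm K(N^4t,\pm Nx)$. With $g_y(t)=F(t/N^4,y)$, we obtain on $S_T$
\[
P_N\I[F](t,x)=N^{-3}\sum_\pm\int Z[g_y]\big(N^4t,\pm N(x-y)\big)\,dy .
\]
If $f$ is a free solution with Fourier support in $[\frac12,2]$, then $f(N^4t,\pm Nx)$ is a free solution with Fourier support in $A_N$. Its $L^2_x$ norm is $N^{-1/2}\|f(0)\|_{L^2}$. So Proposition \ref{dom}, \eqref{mink} and translation invariance give
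\[
\|P_N\I[F]\|_{X_N}\lesssim N^{-7/2}\int\|g_y\|_{L^2}\,dy=N^{-3/2}\|F\|_{L_x^1L_t^2}.\qedhere
\]
\end{proof}

\section{Multilinear estimates for general nonlinearities}\label{mul}

\subsection{A summation lemma}
Call $(b_k,\dots,b_n)$ \emph{admissible} if $b_k<0$ and the partial sums $\beta_j=b_k+\dots+b_j$ satisfy $\beta_j<0$ for $j<n$ and $\beta_n\le0$. This is the case whenever $b_k<0$, $\beta_n\le0$, and all positive entries come at the end.

\begin{lemma}\label{sum}
If $(b_k,\dots,b_n)$ is admissible and $c_{j,N}\ge0$, then
\[
\sum_{N_k\ge\dots\ge N_n}\ \prod_{j=k}^nN_j^{b_j}c_{j,N_j}\lesssim\prod_{j=k}^n\|c_j\|_{\ell^2}.
\]
\end{lemma}

\begin{proof}
The case $k=n$ is a geometric series. Otherwise, write
\[
\prod_{j}N_j^{b_j}=N_n^{\beta_n}\prod_{j<n}(N_j/N_{j+1})^{\beta_j}.
\]
Fix the ratios $N_j/N_{j+1}$ and sum over $N_n$ by the Cauchy--Schwarz inequality. The sums over the ratios are then geometric.
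\end{proof}

\subsection{Multilinear estimate}

\begin{theorem}[Multilinear estimate]\label{multi}
Let $n\ge3$ and $r\ge r_0(\gamma,n)$. Let $\kappa,\alpha_1,\dots,\alpha_n$ be nonnegative integers with sum at most $\gamma$. For $v_j\in X^r(T)$ with bounded frequency support, put $F=\prod_j\pa_x^{\alpha_j}v_j$. Then
\begin{equation}\label{M1}
\|\I[F]\|_{X^{r+\kappa}(T)}\lesssim\prod_{j=1}^n\|v_j\|_{X^r(T)}.
\end{equation}
If $\gamma\le2$, there is $\theta>0$ such that, for each $i$,
\begin{equation}\label{M2}
\|\I[F]\|_{X^{r+\kappa}(T)}\lesssim T^\theta\|v_i\|_{X^{r+\rho}(T)}\prod_{j\ne i}\|v_j\|_{X^r(T)},
\end{equation}
where $\rho=0$ if $r>s_c(\gamma,n)$ and $\rho=1$ otherwise.
\end{theorem}

\begin{proof}
Put $s_c=s_c(\gamma,n)$ and $c_{j,N}=N^r\|P_Nv_j\|_{X_N}$. Expand $F$ into the pieces $F_{\mathbf N}=\prod_j\pa_x^{\alpha_j}P_{N_j}v_j$. By symmetry we may assume $N_1\ge\dots\ge N_n$. We write $N_1\gg N_j$ if $N_1\ge8nN_j$, and $N_1\sim N_j$ otherwise.

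The frequencies of $F_{\mathbf N}$ are $O(N_1)$. If $N_1\gg N_2$, they lie in $\{N_1/4\le|\xi|\le3N_1\}$. Hence Theorem \ref{duhamel} gives
\[
\|\I[F_{\mathbf N}]\|_{X^{r+\kappa}(T)}\lesssim B\prod_{j=1}^nc_{j,N_j},\qquad
B:=N_1^\gamma(N_2\cdots N_n)^{-r}\sup\|f_1\cdots f_n\| .
\]
The supremum is over $\|f_j\|_{X_{N_j}}\le1$. The last norm is that of $L_t^1L_x^2$; if $N_1\gg N_2$, we may use $N_1^{-3/2}\|\cdot\|_{L_x^1L_t^2}$ instead.

We claim that in each of the three cases below,
\begin{equation}\label{claim}
B\lesssim\prod_{j\ge k}N_j^{b_j},\qquad N_1\sim N_{k-1},
\end{equation}
for some $k\in\{2,3,4\}$ and an admissible (or empty) sequence $(b_j)_{j\ge k}$.

This implies \eqref{M1}. Indeed, Lemma \ref{sum} handles the sum over $N_k,\dots,N_n$. If $N_1\gg N_2$, then $k=2$, and each $P_N$ sees only $O(1)$ values of $N_1$; so we may sum over $N_1$ in $\ell^2$. If $N_1\sim N_2$, we use the triangle inequality. For $k=2$, only $O(1)$ values of $N_1$ occur for each $N_2$. For $k\ge3$, the sum over the comparable frequencies $N_1,\dots,N_{k-1}$ is bounded by the Cauchy--Schwarz inequality.

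We now prove \eqref{claim}, using Lemma \ref{trans} throughout. If $f_4$ or $f_5$ is absent, we replace it by the constant $1$, whose $L_t^4L_x^\infty$ norm is $T^{1/4}$.

\medskip\noindent\textbf{Case 1: $\gamma\ge2$ and $N_1\gg N_2$.}
By H\"older's inequality,
\[
\|f_1\cdots f_n\|_{L_x^1L_t^2}\le\|f_1f_2\|_{L^2_{t,x}}\|f_n\|_{L_x^2L_t^\infty}\prod_{3\le j<n}\|f_j\|_{L^\infty_{t,x}} .
\]
Since $r\ge\frac12$, we obtain
\[
B\lesssim N_1^{\gamma-3}(N_2N_n)^{-r}\mu_{N_1}(1+T^{1/2}N_n^2).
\]
If $\gamma=3$, then $r\ge1$ and $B\lesssim N_n/N_2$. If $\gamma=2$, then
\[
B\lesssim N_1^{-1}(N_2N_n)^{-1/2}(T^{1/4}N_1+T^{1/2}N_n^2)\lesssim T^{1/4}(N_n/N_2)^{1/2}.
\]
In both cases \eqref{claim} holds with $k=2$.

\medskip\noindent\textbf{Case 2: $N_1\gg N_3$, and either $\gamma=1$ or $N_1\sim N_2$.}
We use
\[
\|f_1\cdots f_n\|_{L_t^1L_x^2}\le\|f_1f_3\|_{L^2_{t,x}}\|f_2\|_{L_t^4L_x^\infty}\|f_4\|_{L_t^4L_x^\infty}\prod_{j\ge5}\|f_j\|_{L^\infty_{t,x}} .
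\]
In this case $N_1^{\gamma-3/2}\lesssim N_2^{\gamma-3/2}$. Therefore
\begin{equation}\label{B2}
B\lesssim\mu_{N_2}N_2^{\gamma-2-r}N_3^{-r}N_4^{-\frac12-r}\prod_{j\ge5}N_j^{\frac12-r},
\end{equation}
with the factor $N_4^{-\frac12-r}$ omitted if $n=3$. If $\gamma=3$, this gives $B\lesssim N_3^{-1}$, which is \eqref{claim} with $k=3$.

If $\gamma\le2$, the first exponent in \eqref{B2} is negative. The sum of the exponents is $\gamma-2-2r\le-1$ for $n=3$, and $(n-1)(s_c-r)\le0$ for $n\ge4$. So they form an admissible sequence with $k=2$.

\medskip\noindent\textbf{Case 3: $N_1\sim N_3$.}
We use
\[
\|f_1\cdots f_n\|_{L_t^1L_x^2}\le\|f_1\|_{L_t^\infty L_x^2}\prod_{j=2}^5\|f_j\|_{L_t^4L_x^\infty}\prod_{j\ge6}\|f_j\|_{L^\infty_{t,x}} .
\]
The three highest frequencies contribute $N_1^{\gamma-1-2r}$ to $B$, and $\gamma-1-2r\le0$. Hence $B\lesssim T^{1/2}$ for $n=3$, and $B\lesssim T^{1/4}N_4^{-1/2}$ for $n=4$. For $n\ge5$ we use $N_1\ge N_4$ to get
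\begin{equation}\label{B3}
B\lesssim\mu_{N_4}N_4^{\gamma-\frac32-3r}N_5^{-\frac12-r}\prod_{j\ge6}N_j^{\frac12-r}.
\end{equation}
The first exponent is negative, and the sum of the exponents is $(n-1)(s_c-r)\le0$. Thus \eqref{claim} holds with $k=4$. This proves \eqref{M1}.

\medskip
Now let $\gamma\le2$. All the bounds for $B$ that we used contain a factor $T^{1/4}$, except \eqref{B2} and \eqref{B3}. These two contain $\mu_{N_k}\le T^\theta N_k^{4\theta}$, for $0<\theta\le\frac14$. If $r>s_c$, their exponents have negative sum. If $r=s_c$, the extra derivative on one factor supplies $N_n^{-1}$, which makes the sum negative. In both situations the sequence stays admissible when $b_k$ is increased by a small $4\theta$. This proves \eqref{M2}.
\end{proof}

\begin{remark}\label{meaning}
By density, $(v_1,\dots,v_n)\mapsto\I[F]$ extends to $X^r(T)^n$ with the same bounds. This extension defines the nonlinear term in Theorem \ref{second}, where $\pa_x^\gamma u$ need not be a function.

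When all $\alpha_j$ vanish, as in Theorem \ref{main}, the extension is the Duhamel integral of the pointwise product, because $X^r(T)\subset L^n(S_T)$. Indeed, \eqref{lin} gives
\[
\|f\|_{L^6_{t,x}}^6\le\|f\|_{L_t^\infty L_x^2}^2\|f\|_{L_t^4L_x^\infty}^4\lesssim N^{-2}\|f\|_{X_N}^6 .
\]
Interpolation with $L^2$ or $L^\infty$ yields $\|f\|_{L^n_{t,x}}\lesssim N^a\|f\|_{X_N}$, where $a=\max\{\frac1n-\frac12,\frac12-\frac5n\}<r$.
\end{remark}

\section{Proof of well-posedness}\label{wp}

Put $\kappa=\gamma$ for Theorem \ref{main} and $\kappa=0$ for Theorem \ref{second}. In both cases $r:=s-\kappa\ge r_0(\gamma,l)$. The precise form of the two theorems is as follows.

\begin{theorem}\label{precise}
There is $\varepsilon>0$ with the following property. Let $u_*=0$ if $\gamma=3$, and let $u_*\in H^s(\R)$ be arbitrary if $\gamma\le2$. Then there is $T\in(0,1]$ such that:
\begin{itemize}
\item (Existence) If $\|u_0-u_*\|_{H^s}\le\varepsilon$, then \eqref{eq} has a solution $u\in X^s(T)$.
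\item (Uniqueness) For each $T'\le T$, it is the only solution in $X^s(T')$ with data $u_0$.
\item (Continuity of the flow map) The map $u_0\mapsto u\in X^s(T)$ is Lipschitz continuous.
\end{itemize}
If $u_*=0$, one can take $T=1$. If $r>s_c(\gamma,l)$, then $T$ depends on $u_*$ only through $\|u_*\|_{H^s}$.
\end{theorem}

\begin{proof}
Let $\NN(u)=\I[G(u)]$. We apply Theorem \ref{multi} to each monomial of $G$. For Theorem \ref{main} we take all $\alpha_j=0$ and $v_j\in\{\pa_x^ku,\pa_x^k\bar u:k\le\gamma\}$. For Theorem \ref{second} we take $v_j\in\{u,\bar u\}$. Thus $\NN$ is a finite sum of bounded real-multilinear terms on $X^s(T)$, each of degree at least three.

(Existence and continuity.) Let $\rho=0$ if $r>s_c(\gamma,l)$, and $\rho=1$ otherwise. Fix $\phi\in H^{s+\rho}$, with $\phi=0$ if $\gamma=3$. Let $\mathcal B_\delta(T)$ be the closed ball in $X^s(T)$ with center $U\phi$ and radius $\delta\le1$.

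For $u,\tilde u\in\mathcal B_{2\delta}(T)$, expand the nonlinearity around $U\phi$. Apply \eqref{M2} to the terms that contain $U\phi$, and \eqref{M1} to the others. This gives
\begin{equation}\label{lip}
\begin{aligned}
\|\NN(u)-\NN(\tilde u)\|_{X^s(T)}&\le(C\delta^2+C_\phi T^\theta)\|u-\tilde u\|_{X^s(T)},\\
\|\NN(U\phi)\|_{X^s(T)}&\le C_\phi T^\theta .
\end{aligned}
\end{equation}
Here $C$ is independent of $\phi$. The constant $C_\phi$ depends only on $\|\phi\|_{H^{s+\rho}}$ and vanishes for $\phi=0$.

Choose $\delta$ with $C\delta^2\le\frac14$, and then $T$ with $C_\phi T^\theta\le\frac\delta4$. By \eqref{basic}, there is $\varepsilon>0$, independent of $\phi$, such that $\|u_0-\phi\|_{H^s}\le2\varepsilon$ implies $\|U(u_0-\phi)\|_{X^s(T)}\le\frac\delta4$. For such $u_0$, the map $u\mapsto Uu_0-i\NN(u)$ sends $\mathcal B_\delta(T)$ into itself and has Lipschitz constant at most $\frac12$. Its fixed point is a solution, and two such solutions satisfy $\|u-\tilde u\|_{X^s(T)}\lesssim\|u_0-\tilde u_0\|_{H^s}$.

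It remains to choose $\phi$. If $\rho=0$ or $u_*=0$, take $\phi=u_*$. Otherwise take any $\phi\in H^{s+1}$ within distance $\varepsilon$ of $u_*$ in $H^s$.

(Uniqueness.) For each fixed $v\in X^s(T')$,
\begin{equation}\label{short}
\|\NN(v)\|_{X^s(\tau)}\to0\qquad\text{as }\tau\to0 .
\end{equation}
For $P_{\le M}v$ this follows from \eqref{D1}, since $G(P_{\le M}v)\in L_t^\infty H^s$. It extends to $v$ because \eqref{M1} is uniform in $\tau$.

Let $\tilde u\in X^s(T')$ be another solution with data $u_0$. Let $[0,t_0]$ be the largest interval on which $\tilde u=u$, and suppose $t_0<T'$. After time $t_0$, the function $u-\tilde u$ is the difference of two Duhamel terms starting at $t_0$. By \eqref{short}, translated in time, $\|u-\tilde u\|_{X^s(t_0+\tau)}\to0$ as $\tau\to0$. Hence $u,\tilde u\in\mathcal B_{2\delta}(t_0+\tau)$ for small $\tau$. Then \eqref{lip} gives $u=\tilde u$ on $[0,t_0+\tau]$, a contradiction.
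\end{proof}

\begin{remark}
The norm used in \cite{HIT} controls $P_Nu(0)$ in $L^2$ and $(i\pa_t+\pa_x^4)P_Nu$ in $L_t^1L_x^2+N^{3/2}L_x^1L_t^2$. By Theorem \ref{duhamel}, and Bernstein's inequality for $N=1$, their solution space is contained in ours. So the uniqueness statement above includes theirs.
\end{remark}

\appendix
\section{The scaling restriction for first order nonlinearities}\label{app}

Part (i) below uses the test function method, which Ikeda and Wakasugi \cite{IW} applied to Schr\"odinger equations without gauge invariance. Part (ii) is the usual scaling argument.

\begin{proposition}
\textup{(i)} Let $G=|\pa_xu|^l$ with $l\ge10$ even, and let $1\le s<\frac32-\frac4l$. There are arbitrarily small $u_0\in H^s(\R)$ for which, whatever $T>0$, \eqref{eq} has no distributional solution $u\in C([0,T];H^1)$ with $G(u)\in L^1_{\rm loc}((0,T)\times\R)$.

\textup{(ii)} Let $G=(\pa_xu)^l$ with $l\ge8$, and let $1\le s<\frac32-\frac3{l-1}$. For no $T>0$ is there a flow map from $H^s$ to $C([0,T];H^s)$ of class $C^l$ near the origin.
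\end{proposition}

\begin{proof}
(i) Take the cutoff $\varphi$ nonnegative, and put $\varphi_R=\varphi(\cdot/R)$. Choose $s-\frac12<\sigma<1-\frac4l$, and let $u_0=\epsilon\,\varphi(x)\sgn(x)|x|^\sigma\in H^s$ with $\epsilon>0$. Suppose that $u=a+ib$ is a solution, with $a,b$ real. Then $u$ is bounded, and
\[
|\pa_xu|^l=-\pa_tb+\pa_x^4a,\qquad \pa_ta+\pa_x^4b=0 .
\]
For small $R$, let $Q=(0,R^4)\times(-2R,2R)$. Test the first equation against $\varphi_{2R}$ and integrate over $0<t<R^4$. This gives $\iint_Q|\pa_xu|^l\lesssim R$, and so $\iint_Q|\pa_xu|\lesssim R^{5-4/l}$ by H\"older's inequality.

Differentiate the second equation in $x$ and test it against $(1-t/R^4)\varphi_R(x)$ on $0<t<R^4$. We obtain
\[
2\epsilon R^\sigma\le\int u_0'\,\varphi_R\,dx\lesssim R^{-4}\iint_Q|\pa_xu|\lesssim R^{1-4/l}.
\]
This is impossible as $R\to0$.

(ii) For a Schwartz function $\phi$, the $l$-th derivative of the flow map at $0$ in the direction $\phi$ is a nonzero constant multiple of $A(\phi):=\I[(\pa_xU\phi)^l]$. A $C^l$ flow map would therefore give $\sup_{t\le T}\|A(\phi)(t)\|_{H^s}\lesssim\|\phi\|_{H^s}^l$. Fix $\phi$ and $t_1>0$ with $A(\phi)(t_1)\ne0$. Since
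\[
A(\phi(\lambda\,\cdot))(t_1/\lambda^4,x)=\lambda^{l-4}A(\phi)(t_1,\lambda x),
\]
letting $\lambda\to\infty$ gives $l-4+s-\frac12\le l(s-\frac12)$. This means $s\ge\frac32-\frac3{l-1}$, contrary to the hypothesis.
\end{proof}

The proposition does not decide whether a continuous but non-smooth flow map exists in the part of the excluded range not covered by (i).

\end{document}
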